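\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\coker}{coker}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Jacobians as slices to $K$-orbits]{Jacobians of $ADE$ curves as slices to $K$-orbits, and Kummer varieties as degeneracy loci}
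\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The split symmetric pair $(G,K)$ of any type $A$, $D$ or $E$ determines a family of plane curves. We prove, uniformly in the type, that their Jacobians, with theta divisors removed, are the fibers of the adjoint quotient on a transversal slice to a nilpotent $K$-orbit. We deduce this from an extension of Brieskorn's theorem to higher dimensions, which identifies certain Slodowy slices with affine charts in Hilbert schemes of points on deformed Kleinian surfaces. In types $E_6$, $E_7$ and $E_8$ we obtain smooth degeneracy loci on closed $K$-orbits in flag varieties which are birational to the Kummer varieties of curves of genus $3$, $3$ and $4$.
\end{abstract}

\maketitle

Let $G$ be a complex simple group with an involution $\theta$, let $K$ be the corresponding symmetric subgroup, and let $\g=\kk\oplus\p$ be the eigenspace decomposition. For many classical pairs, Wyser \cite{Wy} computed the equivariant classes of the closed $K$-orbits on the flag variety, and interpreted $K$-orbit closures as universal degeneracy loci. Beyond their classes, one would like to know which varieties occur as degeneracy loci attached to a symmetric pair.

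There is one celebrated answer. Take $K=SO(2g+2,\C)\subset SL(2g+2,\C)$. The closed $K$-orbit on the Grassmannian of $g$-planes consists of the isotropic planes. A general $v\in\p$ is a second quadratic form, and defines a section of the normal bundle of this orbit. By a theorem of Reid, Desale--Ramanan and Donagi \cite{Re,DR,Do}, the zero locus is the Jacobian of a hyperelliptic curve of genus $g$. Its affine counterpart is Mumford's model of a hyperelliptic Jacobian with the theta divisor removed \cite{Mu}.

Thorne \cite{Th} found the curves which should replace hyperelliptic curves for the split pair of an arbitrary simply laced type. They are the fibers of the adjoint quotient on a slice to a subregular nilpotent $K$-orbit in $\p$. In types $E_6$ and $E_7$ they are plane quartics, and in type $E_8$ they are trigonal of genus $4$. Thorne conjectured that rational points of their Jacobians give rise to rational $K$-orbits on $\p$, and Laga \cite{La} proved this. That work does not locate the Jacobians themselves inside $\p$. The purpose of this paper is to do so. There are three steps.
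\begin{enumerate}
\item We prove a criterion for a family of symplectic varieties to be a Slodowy slice. Its only local hypothesis is in codimension $3$ (Theorem \ref{thm:recognition}).
\item We apply the criterion to Hilbert schemes of points on deformed Kleinian surfaces. Taking fixed points of an involution, we realize the Jacobians of all of Thorne's curves, minus theta divisors, as fibers of a slice in $\p$. This is Theorem \ref{thm:main}, our main result.
\item In the exceptional types we compactify, and obtain degeneracy loci on closed $K$-orbits which are birational to Kummer varieties (Theorem \ref{thm:kummer}).
\end{enumerate}

The isomorphism between slices and Hilbert schemes in step (2) is Brieskorn's theorem \cite{Bk,Sl} when the number of points is one. Other known cases are due to Manolescu and Jackson in classical types \cite{Ma,Ja}, and to Yamagishi for two points \cite{Ya}. The exceptional Jacobians require three and four points. Section \ref{sec:other} discusses earlier work in more detail.

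Section 1 collects facts about slices, curves and regular centralizers. Section 2 carries out steps (1) and (2), and Section 3 carries out step (3).

\section{Preliminaries}

\subsection{Notation}
We work over $\C$. From now on $G$ is simple and adjoint, of type $A$, $D$ or $E$ and rank $r\ge2$. Its Coxeter number is $h$ and its exponents are $m_1\le\dots\le m_r$, so that $m_i+m_{r+1-i}=h$. We assume that $\theta$ is \emph{split}, meaning that $\p$ contains a Cartan subalgebra of $\g$. Such involutions form one $G$-conjugacy class. We let $K$ be the identity component of $G^\theta$.

We identify $\g$ with $\g^*$ by the Killing form, and write $g\cdot v$ for the adjoint action. Let $P_1,\dots,P_r$ be basic invariants, with $\deg P_i=m_i+1$. Let $\chi\colon\g\to\cc\cong\C^r$ be the adjoint quotient, and $\Delta\subset\cc$ the discriminant. If $Y$ is a scheme over $\cc$, then $Y_b$ is its fiber over $b$.

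The involution $\sigma=-\theta$ of $\g$ fixes a Cartan subalgebra pointwise, so it acts trivially on $\cc$. Set $\Gamma=\C^*\times\langle\sigma\rangle$. A function $u$ on a $\Gamma$-variety has \emph{weight} $w$ if $u(t\cdot p)=t^{2w}u(p)$. We make $\cc$ a $\Gamma$-variety by giving $P_i$ weight $m_i+1$.

\subsection{Slices and regular centralizers}\label{sec:slices}
References for this section are \cite{Ko,KR,Sl,GG,Ngo}.

An $\mathfrak{sl}_2$-triple $(e,e^0,e^-)$ is \emph{normal} if $e,e^-\in\p$ and $e^0\in\kk$. Since $\theta$ is split, every nilpotent $G$-orbit contains the element $e$ of a normal triple. The \emph{Slodowy slice} of the triple is $S=e+\g^{e^-}$. It is stable under $\sigma$, with fixed locus $S\cap\p$. It is contracted to $e$ by the action $t\cdot s=t^2\gamma(t)^{-1}\cdot s$, where $\gamma$ is the cocharacter defined by $e^0$.

For each $s\in S$, the map $\ad s\colon[e^-,\g]\to\g/\g^{e^-}$ is an isomorphism. So each $\xi\in T_s^*S=\g/[e^-,\g]$ has a unique lift $\tilde\xi\in\g$ with $[s,\tilde\xi]\in\g^{e^-}$. The Poisson bivector of $S$ is $\Pi_S(\xi)=[s,\tilde\xi]$, and it has weight $-1$. The smooth locus of $\chi|_S$ is the set $S^\reg$ of regular elements. Over it we have a commutative diagram with exact rows
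\begin{equation}\label{eq:diagram}
\minCDarrowwidth18pt
\begin{CD}
0@>>>\chi^*\Omega_\cc@>>>\Omega_S@>{\Pi_S}>>T_S@>>>\chi^*T_\cc@>>>0\\
@. @| @VVV @VVV @| @.\\
0@>>>\chi^*\Omega_\cc@>>>\g\otimes\cO@>{\ad s}>>\g\otimes\cO@>>>\chi^*T_\cc@>>>0.
\end{CD}
\end{equation}
The vertical arrows are $\xi\mapsto\tilde\xi$ and the inclusion. The unlabelled horizontal arrows are $d\chi$ and its transpose.

A regular normal triple gives a Kostant section $\kappa\colon\cc\to\p$, with cocharacter $\gamma_0$. The centralizer $J\subset G\times\cc$ of $\kappa$ is a smooth affine commutative group scheme over $\cc$. The group $\Gamma$ acts on $J$ through conjugation by $\gamma_0(t)^{-1}$ and through $\theta$. Every slice $S$ carries a $J$-torsor
\[
\cP_S=\{(s,g)\in S^\reg\times G\mid g\cdot\kappa(\chi(s))=s\}\longrightarrow S^\reg .
\]
It is $\Gamma$-equivariant, with $t\cdot(s,g)=(t\cdot s,\gamma(t)^{-1}g\gamma_0(t))$ and $\sigma(s,g)=(\sigma s,\theta g)$.

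Given any $\pi\colon U\to\cc$ and any $J$-torsor $\cP$ on $U$, form the bundle of Lie algebras $\cG=\cP\times^J\g$. It has an everywhere regular section $s$, induced by $\kappa\circ\pi$. Hence there is an exact sequence
\begin{equation}\label{eq:lie}
0\to\pi^*\Omega_\cc\to\cG\xrightarrow{\ \ad s\ }\cG\to\pi^*T_\cc\to0 .
\end{equation}
For $\cP=\cP_S$ this is the lower row of \eqref{eq:diagram}. If $\cP$ is $\Gamma$-equivariant, then $\Gamma$ acts on $\cG$ preserving brackets, and
\begin{equation}\label{eq:equiv}
s(t\cdot p)=t^2\,(t\cdot s(p)),\qquad s(\sigma p)=-(\sigma\cdot s(p)).
\end{equation}

\subsection{The specific curves}
Fix a subregular normal triple, with slice $S_1$, bivector $\Pi_1$ and torsor $\cP_1$. Table \ref{tab:curves} lists the associated data.

\begin{table}[h]
\begin{tabular}{|l|l|l|l|l|l|l|}
\hline
Type & $\kk$ & $F_0$ & $\wt x,\ \wt y$ & $h/2$ & $g$ & $n$\\ \hline
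$A_{2k}$ & $\mathfrak{so}_{2k+1}$ & $y^2-x^{2k+1}$ & $1,\ k+\frac12$ & $k+\frac12$ & $k$ & $1$\\
$A_{2k+1}$ & $\mathfrak{so}_{2k+2}$ & $y^2-x^{2k+2}$ & $1,\ k+1$ & $k+1$ & $k$ & $2$\\
$D_{2k+1}$ & $\mathfrak{so}_{2k+1}^{\oplus2}$ & $xy^2-x^{2k}$ & $2,\ 2k-1$ & $2k$ & $k$ & $2$\\
$D_{2k+2}$ & $\mathfrak{so}_{2k+2}^{\oplus2}$ & $xy^2-x^{2k+1}$ & $2,\ 2k$ & $2k+1$ & $k$ & $3$\\
$E_6$ & $\mathfrak{sp}_8$ & $y^3-x^4$ & $3,\ 4$ & $6$ & $3$ & $1$\\
$E_7$ & $\mathfrak{sl}_8$ & $y^3-x^3y$ & $4,\ 6$ & $9$ & $3$ & $2$\\
$E_8$ & $\mathfrak{so}_{16}$ & $y^3-x^5$ & $6,\ 10$ & $15$ & $4$ & $1$\\ \hline
\end{tabular}
\medskip
\caption{Split pairs and their curves. Here $g$ is the genus and $n$ is the number of points at infinity.}\label{tab:curves}
\end{table}

\begin{prop}[\cite{Bk,Sl,Th}]\label{prop:surface}
As a $\Gamma$-variety over $\cc$,
\[
S_1=\{(x,y,z,b)\in\C^3\times\cc\mid z^2=F(x,y;b)\},
\]
where $\sigma$ changes the sign of $z$, and $F$ has weight $h$. The weights of $x$ and $y$, and the polynomial $F_0=F(x,y;0)$, are as in Table \ref{tab:curves}. The derivatives $\partial F/\partial b_i$ at $b=0$ form a basis of the Milnor ring $\C[x,y]/(\partial_xF_0,\partial_yF_0)$.
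\end{prop}

\begin{proof}
By \cite[\S8]{Sl}, $S_1\to\cc$ is the graded semiuniversal deformation of the Kleinian singularity of the same type. Moreover $P_1,\dots,P_{r-1}$ can be completed to a homogeneous coordinate system by functions $x,y,z$ of the usual weights. We only need to account for $\sigma$.

We have $\dim\p^{e^-}-\dim\kk^{e^-}=\dim\p-\dim\kk=r$ by \cite{KR}, while $\dim S_1=r+2$. So $\sigma$ is a reflection, and we may take $x,y$ invariant and $z$ anti-invariant. Since $\sigma$ is trivial on $\cc$, it is trivial on the Milnor ring of the surface. Thus $z$ lies in the Jacobian ideal, which forces $z^2$ to occur in $P_r$. By homogeneity, no other term involves $z$.
\end{proof}

Write $C_b$ for the plane curve $F(x,y;b)=0$, which is the fiber of $S_1\cap\p$ over $b$. Suppose that $b\notin\Delta$. Then $C_b$ is smooth and connected, with first Betti number $r$. Its smooth completion $\overline C_b$ has one point at infinity for each branch of $F_0$. We call these points $\infty_1,\dots,\infty_n$. Since $r=2g+n-1$, and $n-1$ is the multiplicity of $h/2$ as an exponent,
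\begin{equation}\label{eq:genus}
g=\#\{i\mid m_i<h/2\}.
\end{equation}

For such $b$, the fiber $\p_b$ is a single $K$-orbit. We use the following theorem of Thorne.

\begin{theorem}[{\cite[\S4]{Th}}]\label{thm:thorne}
Let $b\notin\Delta$ and $v\in\p_b$. The covering $\{k\in K\mid k\cdot v\in C_b\}\to C_b$ extends to an \'etale covering of $\overline C_b$. Its monodromy is an isomorphism $H_1(\overline C_b,\mathbb F_2)\to Z_K(v)$.
\end{theorem}

\subsection{Two extension lemmas}
Let $\cc'\subset\cc$ be the image of the set of points in a Cartan subalgebra which lie on at most one root hyperplane. It is open, and its complement has codimension $2$.

\begin{lemma}\label{lem:purity}
Let $Y$ be smooth over $\cc'$, and let $Y_0\subset Y$ be open with complement of codimension at least $2$. Restriction is an equivalence from $J$-torsors on $Y$ to $J$-torsors on $Y_0$.
\end{lemma}

\begin{proof}
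Isomorphisms extend uniquely, because $J$ is affine and $Y$ is normal. By descent, it is therefore enough to extend torsors \'etale locally on $\cc'$. There $J$ is either a split torus, or the regular centralizer of a Levi subgroup $L$ of semisimple rank one.

As $G$ is simply laced and $r\ge2$, the root and the coroot of $L$ are both primitive. So $L\cong GL(2,\C)\times(\C^*)^{r-2}$. A $J$-torsor then amounts to $r-2$ line bundles on the base, together with a line bundle on the double cover given by the eigenvalues in $\mathfrak{gl}_2$. This double cover of $Y$ is smooth, since $Y$ is smooth over $\cc$. Hence all of the line bundles extend.
\end{proof}

\begin{lemma}\label{lem:section}
Let $H$ be an affine space with a linear $\Gamma$-action whose coordinates have positive weights. Let $Y\to H$ be a morphism of affine $\Gamma$-schemes of finite type which is smooth at a fixed point $y$ over $0$. Then it has an equivariant section through $y$.
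\end{lemma}

\begin{proof}
We construct the section on successive infinitesimal neighborhoods of $0$. At each step the extensions form a nonempty finite-dimensional affine space, on which the reductive group $\Gamma$ has a fixed point. We obtain an equivariant homomorphism $\C[Y]\to\widehat\cO_{H,0}$. Its image lies in $\C[H]$, because a homogeneous power series is a polynomial.
\end{proof}

\section{Slices as Hilbert Schemes and as Jacobians}

\subsection{The basic method}
The following criterion recognizes a slice from its regular locus and its simplest singularities. The nilpotent element is not known in advance. It is produced by the proof.

\begin{theorem}\label{thm:recognition}
Let $H$ be an affine space with a linear $\Gamma$-action whose coordinates have weights at least $1$. Let $\pi\colon H\to\cc$ be equivariant, and suppose that $H^\sigma$ dominates $\cc$. Let $U\subset H$ be a $\Gamma$-stable open set on which $\pi$ is smooth, with complement of codimension at least $3$. Suppose that $U$ carries
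\begin{enumerate}
\item[(a)] a bivector $\Pi$ of weight $-1$, tangent to the fibers of $\pi$ and nondegenerate on them;
\item[(b)] a $\Gamma$-equivariant $J$-torsor $\cP$.
\end{enumerate}
Assume also that
\begin{enumerate}
\item[(c)] at each point of $H\setminus U$ of codimension $3$, the data $(H,U,\Pi,\cP)$ are \'etale locally isomorphic over $\cc$ to
\[
(S_1\times_\cc Y,\ \ S_1^\reg\times_\cc Y,\ \ \Pi_1+\Pi_Y,\ \ \mathrm{pr}_1^*\cP_1),
\]
where $Y$ is smooth over $\cc$, and $\Pi_Y$ is tangent to its fibers and nondegenerate on them.
\end{enumerate}
Then there is a normal triple, with slice $S$, and a $\sigma$-equivariant isomorphism $\psi\colon H\to S$ over $\cc$. It is covered by a $\sigma$-equivariant isomorphism $\cP\cong\psi^*\cP_S|_U$. The action of $t\in\C^*$ on $H$ becomes $s\mapsto t^2\mu(t)\cdot s$, for a cocharacter $\mu$ of $G$ which rescales each member of the triple.
\end{theorem}

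\begin{proof}
Let $\cG$ and $s$ be attached to $\cP$ as in Section \ref{sec:slices}. In this proof, $H^i$ denotes cohomology on $U$ unless another space is indicated. For a point $\eta\in H\setminus U$ of codimension $3$, let $U_\eta$ be the punctured spectrum of the strict henselization of $H$ at $\eta$.

Local cohomology of $\cO_H$ vanishes in degrees below the codimension of the support. It follows that $H^0(\cO)=\C[H]$, that $H^1(\cO)=0$, and that no nonzero element of $H^2(\cO)$ has support of codimension greater than $3$. By flat base change,
\begin{equation}\label{eq:inject}
H^2(\cO)\longrightarrow\prod_\eta H^2(U_\eta,\cO)\quad\text{is injective.}
\end{equation}
The same facts hold for the free sheaves $\Omega_U$, $T_U$, $\pi^*\Omega_\cc$ and $\pi^*T_\cc$.

\smallskip
\emph{Step 1: comparison of two exact sequences.} By (a), there is an exact sequence
\begin{equation}\label{eq:poisson}
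0\to\pi^*\Omega_\cc\to\Omega_U\xrightarrow{\ \Pi\ }T_U\to\pi^*T_\cc\to0 .
\end{equation}
Each of \eqref{eq:lie} and \eqref{eq:poisson} has an iterated connecting map
\[
\delta\colon H^0(\pi^*T_\cc)\longrightarrow H^2(\pi^*\Omega_\cc).
\]
We claim that the two maps are equal. By \eqref{eq:inject}, we may check this on each $U_\eta$. There, by (c), the sequence \eqref{eq:lie} is the pullback of the lower row of \eqref{eq:diagram} for $S_1$. If we split the map from $T_Y$ to $T_\cc$, then \eqref{eq:poisson} becomes the direct sum of the pullback of the upper row and the isomorphism $\Pi_Y\colon\Omega_{Y/\cc}\to T_{Y/\cc}$. The claim now follows from the commutativity of \eqref{eq:diagram}.

Since $H^1(T_U)=0$, the sequence \eqref{eq:poisson} shows that
\begin{equation}\label{eq:image}
\operatorname{im}\delta=\ker\bigl(H^2(\pi^*\Omega_\cc)\to H^2(\Omega_U)\bigr).
\end{equation}

\smallskip
\emph{Step 2: $H^1(\cG)=0$.} We first show that $\ad s$ is surjective on $H^1(\cG)$. Let $\cI\subset\cG$ be the image of $\ad s$. Then $\delta$ is the composite of the connecting maps
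\[
H^0(\pi^*T_\cc)\xrightarrow{\ \partial_0\ }H^1(\cI)\xrightarrow{\ \partial_1\ }H^2(\pi^*\Omega_\cc).
\]
Take $\alpha\in H^1(\cG)$. As $H^1(\pi^*T_\cc)=0$, it is the image of some $\beta\in H^1(\cI)$.

By (c), $\cG$ is free on $U_\eta$, so $H^1(U_\eta,\cG)=0$. Thus on $U_\eta$ the class $\beta$ lies in the image of $\partial_0$, and $\partial_1\beta$ maps to zero in $H^2(U_\eta,\Omega_U)$. By \eqref{eq:inject} and \eqref{eq:image}, we get $\partial_1\beta=\delta(a)$ for some $a\in H^0(\pi^*T_\cc)$. Then $\beta-\partial_0a$ is killed by $\partial_1$, so it is the image of some $\alpha'\in H^1(\cG)$ under $\ad s\colon\cG\to\cI$. Since $\partial_0a$ maps to zero in $H^1(\cG)$, we have $\alpha=(\ad s)\alpha'$.

The $\C[H]$-module $M=H^1(\cG)$ is graded. It is finitely generated, because $\cG$ is locally free and $H\setminus U$ has codimension at least $3$ \cite[VIII, 2.3]{SGA2}. Let $\mathfrak m$ be the ideal of $0\in H$. The non-leading coefficients of the characteristic polynomial of $\ad s$ are invariants of positive degree, so they lie in $\mathfrak m$. By the Cayley--Hamilton theorem, $\ad s$ is nilpotent on $M/\mathfrak mM$. It is also surjective there. Hence $M=\mathfrak mM$, and $M=0$ by the graded Nakayama lemma.

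\smallskip
\emph{Step 3: $\cG$ is trivial.} The Atiyah class of the $G$-bundle $\cP\times^JG$ lies in $H^1(\Omega_U\otimes\cG)$, which vanishes by Step 2. So $\cG$ has an algebraic connection. The direct image of $\cG$ on $H$ is coherent and inherits the connection. A coherent sheaf with a connection on a smooth complex variety is locally free, since its Fitting ideals are stable under all derivations.

So $\cG$ extends to a vector bundle on $H$. The bracket, the section $s$ and the action of $\Gamma$ extend with it. The Killing form is nondegenerate outside codimension $3$, hence everywhere. By the rigidity of semisimple Lie algebras, $\cG$ is \'etale locally trivial as a bundle of Lie algebras. Apply Lemma \ref{lem:section} to the scheme of Lie algebra isomorphisms from $\cG$ to its fiber $\cG_0$ at the origin. This gives an equivariant trivialization $\cG\cong\cG_0\otimes\cO_H$.

Each point of $\cP$ now gives an isomorphism $\g\to\cG_0$. Since $U$ is connected, these all differ by elements of $G$. Use one of them to identify $\cG_0$ with $\g$. Then $s$ becomes a morphism $H\to\g$ with $\chi\circ s=\pi$, and
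\begin{equation}\label{eq:torsor}
\cP=\{(p,g)\in U\times G\mid g\cdot\kappa(\pi(p))=s(p)\}.
\end{equation}
The group $\Gamma$ acts on $\cG_0$ through a cocharacter $\mu$ and a commuting automorphism $\theta'$ with square $1$. By \eqref{eq:equiv},
\[
s(t\cdot p)=t^2\mu(t)\cdot s(p),\qquad s(\sigma p)=-\theta's(p).
\]
The $(-1)$-eigenspace of $\theta'$ contains $s(H^\sigma)$, so it dominates $\cc$. Its Cartan subspaces therefore have dimension $r$, and $\theta'$ is split. After changing the identification by an element of $G$, we may assume that $\theta'=\theta$. Then $\sigma$ acts on \eqref{eq:torsor} by $(p,g)\mapsto(\sigma p,\theta g)$.

\smallskip
\emph{Step 4: transversality.} Put $e=s(0)$, a nilpotent element of $\p$. The bivector $\Pi$ extends to $H$. It vanishes at $0$, because the bracket of two coordinates has weight at least $1$.

All sheaves in \eqref{eq:lie} and \eqref{eq:poisson} are now free, so they have no $H^1$. Taking sections, we find that $d\chi$ and $d\pi$ induce isomorphisms of $\C[H]$-modules
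\[
\coker(\ad s)\xrightarrow{\ \sim\ }\ker\delta\xleftarrow{\ \sim\ }\coker\Pi .
\]
Since $d\chi\circ ds=d\pi$, the resulting isomorphism $\coker\Pi\to\coker(\ad s)$ is induced by $ds$. On fibers at the origin, it shows that
\begin{equation}\label{eq:transverse}
ds_0\colon T_0H\longrightarrow\g/[e,\g]\quad\text{is an isomorphism.}
\end{equation}

\smallskip
\emph{Step 5: the slice.} The automorphisms $\mu(t)$ and $\theta$ rescale $e$. So they act on the affine space of neutral elements of triples through $e$, and have a common fixed point $e^0$ there. They rescale the third member $e^-$ of the triple, by its uniqueness. The triple is thus normal, and $\Gamma$ acts on its slice $S$ by $t^2\mu(t)$ and $\sigma$.

The scheme $\{(p,g)\in H\times G\mid g\cdot s(p)\in S\}$ is smooth over $H$ at $(0,1)$, because $S$ is transversal to $G\cdot e$. Lemma \ref{lem:section} gives an equivariant section $p\mapsto(p,g(p))$ with $g(0)=1$. Set $\psi(p)=g(p)\cdot s(p)$. This is an equivariant morphism $H\to S$ over $\cc$.

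The differential $d\psi_0$ agrees with $ds_0$ modulo $[e,\g]$, so it is an isomorphism by \eqref{eq:transverse}. In particular the weights on $S$ are positive. A graded homomorphism of positively graded polynomial rings which is bijective on cotangent spaces at the origin is an isomorphism. So $\psi$ is an isomorphism. Finally, left multiplication by $g(p)$ carries \eqref{eq:torsor} to $\psi^*\cP_S|_U$, compatibly with $\sigma$.
\end{proof}

\subsection{Charts in the Hilbert scheme}
Fix an integer $m$ with $1\le m\le h/2$, and put
\[
d=\#\{i\mid m_i\le m\}.
\]
Let $\Phi_m\subset\C[x,y,z]$ be the span of the monomials of weight less than $m$. By Table \ref{tab:curves}, these monomials do not involve $z$, and have weight at most $m-1$.

The partial derivatives of $F_0$ have weight at least $h/2$. So $\Phi_m$ is the part of the Milnor ring of weight less than $m$. By Proposition \ref{prop:surface}, the Milnor ring has a basis with weights $h-m_i-1=m_{r+1-i}-1$. Hence $\dim\Phi_m=d$.

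\begin{definition}
Let $H_m\subset\Hilb^d(S_1/\cc)$ be the open subscheme of pairs $(Z,b)$, with $Z\subset S_{1,b}$ of length $d$, for which $\Phi_m\to\cO_Z$ is an isomorphism. Let $\pi\colon H_m\to\cc$ be the projection.
\end{definition}

\begin{lemma}\label{lem:affine}
$H_m$ is an affine space of dimension $r+2d$, on which $\Gamma$ acts linearly with coordinates of weight at least $1$. The fixed scheme $H_m^\sigma$ consists of the pairs with $Z\subset C_b$, and it dominates $\cc$.
\end{lemma}

\begin{proof}
Let $W\subset\Hilb^d(\C^3)$ be the open subscheme where $\Phi_m\to\cO_Z$ is an isomorphism. It is affine. Its ring is generated by the coefficients which express the monomials outside $\Phi_m$ in terms of those in $\Phi_m$. These coefficients have weight at least $m-(m-1)=1$. So $\C^*$ contracts $W$ to the subscheme $Z_0$ defined by all monomials of weight at least $m$.

Since $\Phi_m\subset\C[x,y]$, a point of $W$ is a subscheme $\overline Z\subset\C^2$ with $\Phi_m\cong\cO_{\overline Z}$, together with an arbitrary element $z\in\cO_{\overline Z}$. By Fogarty's theorem \cite{Fo}, $W$ is smooth of dimension $3d$.

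Now $H_m\subset W\times\cc$ is defined by the $d$ equations which say that $z^2-F=0$ in $\cO_Z$. The ring $\cO_{Z_0}$ is a quotient of the Milnor ring, so it is spanned by the $\partial F/\partial b_i$. Thus $H_m$ is smooth of dimension $r+2d$ at $(Z_0,0)$. A positively graded ring which is regular at its vertex is a polynomial ring, and we may choose $\Gamma$-eigenvectors as generators.

The involution $\sigma$ changes the sign of $z\in\cO_{\overline Z}$, which gives the description of $H_m^\sigma$. For $b\notin\Delta$, no nonzero element of $\Phi_m$ vanishes on the irreducible curve $C_b$, because its weighted degree is less than that of $F$. So $d$ general points of $C_b$ define a point of $H_m^\sigma$.
\end{proof}

Let $U_0\subset H_m$ be the open set where $Z\subset S_1^\reg$. The map $\pi$ is smooth on $U_0$, again by \cite{Fo}. Let $U$ be the union of $U_0$ with the set of points over $\cc'$ at which $\pi$ is smooth.

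\begin{lemma}\label{lem:codim}
The complement of $U_0$ has codimension at least $3$. At a point of $H_m\setminus U$ of codimension $3$, the scheme $Z$ is reduced and has exactly one point outside $S_1^\reg$.
\end{lemma}

\begin{proof}
Fix $b$, and decompose $Z$ according to its support. A part of length $l$ in the smooth locus of $S_{1,b}$ depends on at most $2l$ parameters.

Consider a part of length $l\ge1$ at one of the finitely many singular points. It is given by a punctual subscheme $\overline Z\subset\C^2$ and an element $z$ of its maximal ideal, subject to $z^2=F$. By Brian\c con's theorem \cite{Bn}, the schemes $\overline Z$ form an irreducible family of dimension $l-1$ whose general member is curvilinear. So all pairs $(\overline Z,z)$ form an irreducible family of dimension $2l-2$. If $l\ge3$, then $z^2\ne0$ for the general pair, so $z$ and $2z$ cannot both satisfy the equation. In that case the part depends on at most $2l-3$ parameters.

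Singular points occur only for $b\in\Delta$, so $H_m\setminus U_0$ has dimension at most $(r-1)+(2d-2)$. At the general point of a component of this dimension, $b$ lies in $\cc'$, and $Z$ meets exactly one singular point. Its part there is a general pair with $l\le2$, and the rest of $Z$ is reduced.

It remains to show that $\pi$ is smooth at such a point when $l=2$. It suffices that the map
\[
T_ZW=\operatorname{Hom}(I_Z,\cO_Z)\longrightarrow\cO_Z
\]
given by evaluation at $z^2-F$ be surjective. This is local on $Z$, and clear at smooth points of the surface. At the singular point, $Z$ is a double point on a general line, so $z^2-F$ vanishes on that line to order exactly $2$. Then $z^2-F$ and two equations of the line form a regular sequence generating $I_Z$. So $z^2-F$ can be sent to any element of $\cO_Z$.
\end{proof}

\subsection{The main theorem and its proof}
For $b\notin\Delta$ and $1\le j\le n$, consider the theta divisors
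\[
\Theta_j=\{L\in\Pic^g(\overline C_b)\mid H^0(L(-\infty_j))\ne0\}.
\]

\begin{theorem}\label{thm:main}
For each integer $m$ with $1\le m\le h/2$, there is a normal triple whose slice $S$ is isomorphic to $H_m$ over $\cc$, compatibly with $\sigma$. Put $X=S\cap\p$.
\begin{enumerate}
\item For every $b\in\cc$, the fiber $X_b$ is the open subscheme of $\Hilb^d(C_b)$ on which $\Phi_m\to\cO_Z$ is an isomorphism.
\item Let $m$ be the largest integer less than $h/2$, and let $b\notin\Delta$. Then the Abel--Jacobi map is an isomorphism
\[
X_b\ \cong\ \Pic^g(\overline C_b)\setminus(\Theta_1\cup\dots\cup\Theta_n).
\]
\item In the situation of (2), let $v\in\p_b$. After a choice of origin in $\Pic^g(\overline C_b)$, the covering $\{k\in K\mid k\cdot v\in X\}\to X_b$ is the restriction of multiplication by $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:recognition} to $H=H_m$. In view of Lemmas \ref{lem:affine} and \ref{lem:codim}, we must construct $\Pi$ and $\cP$ and check (c).

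The bivector $\Pi_1$ makes the fibers of $S_1^\reg\to\cc$ symplectic surfaces. By Beauville's construction \cite{Be}, the sum of the symplectic forms at the $d$ points extends from the locus of reduced $Z$ to a nondegenerate relative $2$-form on $U_0$. It extends to $U$, and stays nondegenerate, because $\pi$ is smooth on $U$ and $U\setminus U_0$ contains no divisor. Let $\Pi$ be its inverse. This has weight $-1$.

The universal subscheme $\mathcal Z\to U_0$ is finite and flat, and maps to $S_1^\reg$ over $\cc$. Let $\cP$ be the norm along $\mathcal Z\to U_0$ of the pullback of $\cP_1$ \cite[XVII, 6.3]{SGA4}. Its fiber at a reduced scheme $Z=\{s_1,\dots,s_d\}$ is the contracted product of the torsors $\cP_{1,s_i}$. It is $\Gamma$-equivariant, by functoriality of the norm. By Lemma \ref{lem:purity}, it extends to $U$ along with its equivariant structure.

Near a point of $H_m\setminus U$ of codimension $3$, we can order the points of $Z$ \'etale locally, with $s_2,\dots,s_d$ regular. This identifies $H_m$ \'etale locally with $S_1\times_\cc Y$, where $Y$ is the fiber product of $d-1$ copies of $S_1^\reg$. Here $\Pi=\Pi_1+\Pi_Y$. The torsors $s_i^*\cP_1$ with $i\ge2$ are \'etale locally trivial on $Y$, so $\cP$ becomes $s_1^*\cP_1$. This proves (c). Hence $H_m\cong S$, and (1) follows by taking fixed points of $\sigma$.

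\smallskip
For (2), note that $d=g$ by \eqref{eq:genus}. The form $\omega=dx/\partial_yF=-dy/\partial_xF$ is regular and nowhere zero on $C_b$. Near $\infty_j$ we can write
\[
(x,y)=(u^{-\wt x}x_0(u),\ u^{-\wt y}y_0(u)),
\]
where $u$ is a positive fractional power of a local parameter, and $(x_0(0),y_0(0))$ is a smooth point of $F_0=0$. By Table \ref{tab:curves}, $h-\wt x-\wt y=h/2-1$. So for a monomial $\varphi$,
\[
\varphi\,\omega=O\bigl(u^{h/2-1-\wt\varphi}\bigr)\,du/u .
\]
The exponent is positive for $\varphi\in\Phi_m$. Thus $\Phi_m\omega$ consists of holomorphic differentials on $\overline C_b$. It has dimension $g$, so it contains all of them.

Therefore $X_b$ is the set of nonspecial effective divisors of degree $g$ on $\overline C_b$ which avoid the points $\infty_j$. The Abel--Jacobi map is an open embedding on nonspecial divisors of degree $g$. A line bundle $L$ of degree $g$ is in the image of $X_b$ exactly when no nonzero section of $L$ vanishes at any $\infty_j$. This proves (2).

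\smallskip
For (3), we may take $v=\kappa(b)$. The $\sigma$-fixed points of $\cP_S$ over $X_b$ form the covering $\{k\in G^\theta\mid k\cdot v\in X\}$. This is a torsor under the finite group $Z_{G^\theta}(v)$. Over reduced divisors, the isomorphism $\cP\cong\psi^*\cP_S$ identifies it with the contracted product of the corresponding coverings of $C_b$ at the $g$ points.

By Theorem \ref{thm:thorne}, this product is the restriction of an \'etale covering of $\Pic^g(\overline C_b)$ with monodromy
\[
H_1(\Pic^g(\overline C_b),\mathbb Z)=H_1(\overline C_b,\mathbb Z)\longrightarrow H_1(\overline C_b,\mathbb F_2)\cong Z_K(v).
\]
Two \'etale coverings of $X_b$ which agree on a dense open set are isomorphic. So each component of our covering is the restriction of multiplication by $2$. The part lying in $K$ has degree $|Z_K(v)|=2^{2g}$, so it is a single component.
\end{proof}

\subsection{Examples}\label{sec:examples}
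We identify the nilpotent elements in the exceptional types. The labels, dimensions and centralizers of orbits are those of the standard tables \cite{Ca,CM}.

\begin{prop}\label{prop:orbits}
In type $E$, the $G$-orbit of $e$ in Theorem \ref{thm:main} is as follows. The Jacobians occur in the starred cases.
\[
\begin{array}{|c|c|c|c|c|}
\hline
 & d=1 & d=2 & d=3 & d=4\\ \hline
\Phi_m & 1 & 1,x & 1,x,y & 1,x,y,x^2\\ \hline
E_6 & E_6(a_1) & D_5 & E_6(a_3)^* & \\
E_7 & E_7(a_1) & E_7(a_2) & E_7(a_3)^* & E_6(a_1)\\
E_8 & E_8(a_1) & E_8(a_2) & E_8(a_3) & E_8(a_4)^*\\ \hline
\end{array}
\]
\end{prop}

\begin{proof}
We have $\dim\g^e=r+2d$. Let $\mathfrak z\subset\g^{e^-}$ be the reductive centralizer of the triple. The weights of $\mu$ on $\mathfrak z$ are symmetric about $0$, while all coordinates on $H_m$ have weight at least $1$. So $\mathfrak z$ contributes $\dim\mathfrak z$ coordinates of weight exactly $1$.

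Among the generators in the proof of Lemma \ref{lem:affine}, weight $1$ occurs only for $E_7$ with $d=4$. There it occurs once, as the coefficient of $x^2$ in $z$. Hence $\dim\mathfrak z\le1$ in that case, and $\mathfrak z=0$ in the starred cases. (For $E_6$ with $d=2$, the coefficient of $x$ in $y$ is a further exception, which does not affect the argument.) The orbits with $d\le2$ are determined by their dimensions. The others are determined by their dimensions together with these bounds on $\mathfrak z$.
\end{proof}

In the starred cases $\mathfrak z=0$, so $\mu=\gamma^{-1}$. A coordinate of weight $w$ then corresponds to an $\mathfrak{sl}_2$-summand of $\g$ of dimension $2w-1$. This gives a check on the theorem, since the weights can be computed from the Hilbert scheme alone:
\[
\begin{array}{|c|l|c|}
\hline
 & \text{weights of } H_m & \sum(2w-1)\\ \hline
E_6 & 2,2,2,3,3,3,4,4,5,5,6,6 & 78\\
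E_7 & 2,2,3,4,4,5,6,6,6,8,8,9,10 & 133\\
E_8 & 2,3,4,5,6,6,8,8,8,9,10,10,12,12,14,15 & 248\\ \hline
\end{array}
\]
In type $E_8$, for instance, $X$ is a $12$-dimensional affine subspace of the half-spin representation $\p$ of $\mathfrak{so}_{16}$. Its intersection with any regular semisimple $K$-orbit is the complement of the theta divisor in a Jacobian of dimension $4$.

\subsection{Cases known by other methods}\label{sec:other}
In type $A$, the chart $H_m$ parametrizes subschemes which embed in the $x$-line. Manolescu \cite{Ma} identified the fibers of two-row slices with such Hilbert schemes by a matrix computation, and Jackson \cite{Ja} extended this to other classical types. Passing to fixed points in type $A_{2g}$ gives Mumford's model \cite{Mu}. For $d=2$, Yamagishi \cite{Ya} showed that the singularity of the Hilbert square of a Kleinian surface is that of a Slodowy slice in the nilpotent cone. His proof goes through symplectic resolutions of fourfolds.

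The description of regular Higgs fields by $J$-torsors is due to Donagi--Gaitsgory and Ng\^o \cite{DG,Ngo}. Deducing triviality from the vanishing of $H^1$ of an adjoint bundle, as in Step 3 above, is in the spirit of the splitting criteria of Kempf and Luk--Yau \cite{Ke,LY}. Theorem \ref{thm:recognition} may also be compared with Namikawa's characterization of nilpotent cones among homogeneous symplectic complete intersections \cite{Na}.

\section{Application to degeneracy loci}

\subsection{Overview}
Let $G$ be of type $E_6$, $E_7$ or $E_8$, and take the triple of Theorem \ref{thm:main}(2). By Proposition \ref{prop:orbits}, $e$ is distinguished, hence even. Grade $\g$ by the eigenvalues of $\ad e^0$. Let $Q=LN$ be the parabolic subgroup with Lie algebra $\g_{\le0}$, where $L$ has Lie algebra $\g_0$ and $N$ is the unipotent radical. Write $Q_K=Q\cap K$, and similarly for $L$ and $N$.

Since $Q$ is $\theta$-stable, $K/Q_K$ is a closed $K$-orbit in the flag variety $G/Q$. Each $v\in\p$ gives a section of the homogeneous vector bundle on this orbit with fiber $\p/\p_{\le2}$. Its zero locus is
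\[
D_v=\{kQ_K\in K/Q_K\mid k^{-1}\cdot v\in\p_{\le2}\}.
\]
Loci of this shape are the Hessenberg varieties of the symmetric pair. For $K=SO(N,\C)$ they include the varieties of linear spaces on two quadrics, and they are studied in \cite{CVX}. Gruson, Sam and Weyman \cite{GSW} approach abelian and Kummer varieties through a different kind of degeneracy locus attached to graded Lie algebras, one representation at a time.

\subsection{Kummer varieties as degeneracy loci}

\begin{theorem}\label{thm:kummer}
Let $v\in\p$ be general, and put $b=\chi(v)$. Then $D_v$ is a smooth irreducible projective variety of dimension $g$. It is birational to the Kummer variety $\Pic^0(\overline C_b)/\{\pm1\}$.
\end{theorem}

\begin{proof}
For each of $E_6(a_3)$, $E_7(a_3)$ and $E_8(a_4)$, the centralizer of the triple in $G$ is a group $A=\{1,a\}$ of order $2$. It is $\theta$-stable, so it lies in $G^\theta$.

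We claim that $A\subset K$. In types $E_6$ and $E_8$, the group $G^\theta$ is connected. In type $E_7$, the preimage of $A$ in the simply connected group is $(\mathbb Z/2)^2$ \cite{CM}. The two lifts of $a$ are therefore noncentral involutions, and their traces on the $56$-dimensional representation are $8$ and $-8$. As $\theta$ is inner, it fixes each of them. The fixed group of $\theta$ in the simply connected group is connected, so $a\in K$.

The action map $N\times S\to e+\g_{\le0}$ is an isomorphism \cite[Lemma 2.1]{GG}. Taking fixed points gives $N_K\times X\cong e+\p_{\le0}$. Since $[\kk_0,e]=\p_2$, the orbit $L_K\cdot e\cong L_K/A$ is open in $\p_2$. Hence $K\times^AX$ is an open subset of the smooth irreducible variety $K\times^{Q_K}\p_{\le2}$.

Now $D_v$ is the general fiber of the projective morphism $K\times^{Q_K}\p_{\le2}\to\p$. So it is smooth, and it has the dense open subset
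\[
\widetilde X/A,\qquad\text{where }\widetilde X=\{k\in K\mid k^{-1}\cdot v\in X\}.
\]
By Theorem \ref{thm:main}(3), $\widetilde X$ is an open subset of an abelian variety isomorphic to $\Pic^0(\overline C_b)$. Birational automorphisms of abelian varieties are regular, so $a$ acts on this abelian variety. It covers an action of $a$ on $\Pic^g(\overline C_b)$ which preserves $X_b$. It remains to show that the linear part of the latter action is $-1$.

First, $a$ is not the identity on $X_b$. Suppose that it were, and take $s\in X_b$. The involution $\sigma$ reverses the symplectic form on $T_sS_b$, so its two eigenspaces are dual to each other. The element $a$ preserves the form and commutes with $\sigma$. So it would act trivially on $T_sS_b$, and, having finite order, on $T_sS$ and on $S$. But $e$ and $\g^{e^-}$ generate $\g$, so this would force $a=1$.

Next, $a$ acts on the whole family over $\cc\setminus\Delta$. Its linear part therefore commutes with the monodromy on $H_1(\overline C_b,\mathbb Q)$. The monodromy contains the Picard--Lefschetz transvections along a spanning set of vanishing cycles whose intersection graph is the Dynkin diagram. That graph is connected, so only scalars commute with them. Thus the linear part is $\pm1$.

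Suppose that it is $+1$. Then $a$ is a translation of order $2$ which permutes the divisors $\Theta_j$. No nontrivial translation preserves a theta divisor. So the type is $E_7$, and $\infty_1-\infty_2$ has order $2$. This makes $\overline C_b$ hyperelliptic. But in type $E_7$ it is a plane quartic of genus $3$, a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} gives isomorphisms, whereas Theorem \ref{thm:kummer} is only birational. We have not determined the boundary of $\widetilde X/A$ in $D_v$. The theorem on two quadrics can also be read as describing the intersection of a $K$-orbit closure with a general translate of itself. It is natural to ask for a version in all types, with $\p$ replaced by $G/K$ and the orbit closures of \cite{Wy} in the role of the loci $D_v$. Our proof uses the contracting action of $\C^*$, and does not give such a version.
\end{remark}

\begin{thebibliography}{SGA4}

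\bibitem[Bea83]{Be} A.~Beauville, Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle, \emph{J. Differential Geom.} 18 (1983).

\bibitem[Bri77]{Bn} J.~Brian\c con, Description de $\mathrm{Hilb}^n\,\C\{x,y\}$, \emph{Invent. Math.} 41 (1977).

\bibitem[Brk71]{Bk} E.~Brieskorn, Singular elements of semi-simple algebraic groups, \emph{Actes du Congr\`es International des Math\'ematiciens (Nice, 1970)}, vol.~2, 1971.

\bibitem[Car85]{Ca} R.~W.~Carter, \emph{Finite groups of Lie type}, Wiley, 1985.

\bibitem[CVX15]{CVX} T.-H.~Chen, K.~Vilonen and T.~Xue, Hessenberg varieties, intersections of quadrics, and the Springer correspondence, arXiv:1511.00617.

\bibitem[CM93]{CM} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[DR76]{DR} U.~V.~Desale and S.~Ramanan, Classification of vector bundles of rank 2 on hyperelliptic curves, \emph{Invent. Math.} 38 (1976).

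\bibitem[Don80]{Do} R.~Donagi, Group law on the intersection of two quadrics, \emph{Ann. Scuola Norm. Sup. Pisa} 7 (1980).

\bibitem[DG02]{DG} R.~Donagi and D.~Gaitsgory, The gerbe of Higgs bundles, \emph{Transform. Groups} 7 (2002).

\bibitem[Fog68]{Fo} J.~Fogarty, Algebraic families on an algebraic surface, \emph{Amer. J. Math.} 90 (1968).

\bibitem[GG02]{GG} W.~L.~Gan and V.~Ginzburg, Quantization of Slodowy slices, \emph{Int. Math. Res. Not.} (2002), no.~5.

\bibitem[GSW13]{GSW} L.~Gruson, S.~Sam and J.~Weyman, Moduli of abelian varieties, Vinberg $\theta$-groups, and free resolutions, in \emph{Commutative algebra}, Springer, 2013.

\bibitem[Jac07]{Ja} C.~Jackson, Nilpotent slices and Hilbert schemes, preprint, 2007.

\bibitem[Kem90]{Ke} G.~Kempf, A criterion for the splitting of a vector bundle, \emph{Forum Math.} 2 (1990).

\bibitem[Kos63]{Ko} B.~Kostant, Lie group representations on polynomial rings, \emph{Amer. J. Math.} 85 (1963).

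\bibitem[KR71]{KR} B.~Kostant and S.~Rallis, Orbits and representations associated with symmetric spaces, \emph{Amer. J. Math.} 93 (1971).

\bibitem[Lag22]{La} J.~Laga, Graded Lie algebras, compactified Jacobians and arithmetic statistics, arXiv:2204.02048.

\bibitem[LY93]{LY} H.~S.~Luk and S.~S.-T.~Yau, Cohomology and splitting criterion for holomorphic vector bundles on $\mathbb P^n$, \emph{Math. Nachr.} 161 (1993).

\bibitem[Man06]{Ma} C.~Manolescu, Nilpotent slices, Hilbert schemes, and the Jones polynomial, \emph{Duke Math. J.} 132 (2006).

\bibitem[Mum84]{Mu} D.~Mumford, \emph{Tata lectures on theta II}, Birkh\"auser, 1984.

\bibitem[Nam13]{Na} Y.~Namikawa, On the structure of homogeneous symplectic varieties of complete intersection, \emph{Invent. Math.} 193 (2013).

\bibitem[Ng\^o10]{Ngo} B.~C.~Ng\^o, Le lemme fondamental pour les alg\`ebres de Lie, \emph{Publ. Math. IH\'ES} 111 (2010).

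\bibitem[Rei72]{Re} M.~Reid, \emph{The complete intersection of two or more quadrics}, PhD thesis, Cambridge, 1972.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[SGA4]{SGA4} P.~Deligne, Cohomologie \`a supports propres, Expos\'e XVII in \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Slo80]{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem[Tho13]{Th} J.~A.~Thorne, Vinberg's representations and arithmetic invariant theory, \emph{Algebra Number Theory} 7 (2013).

\bibitem[Wys13]{Wy} B.~J.~Wyser, $K$-orbit closures on $G/B$ as universal degeneracy loci for flagged vector bundles splitting as direct sums, arXiv:1301.1713.

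\bibitem[Yam17]{Ya} R.~Yamagishi, Symplectic resolutions of the Hilbert squares of ADE surface singularities, preprint, 2017.

\end{thebibliography}
\end{document}
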